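\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand\OO{{\mathcal O}}
\newcommand\PP{{\mathcal P}}
\newcommand\HH{{\mathcal H}}
\newcommand\Ah{{\widehat A}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}

\begin{document}

\title[Picard bundles and the Schottky problem]{Picard bundles and the Schottky problem over arbitrary base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}1
\tableofcontents

\section{Introduction}

Our purpose is to characterize Jacobians, over an arbitrary field, by the first two Chern classes of a single semistable vector bundle. We obtain this from a classification of the semistable sheaves on an abelian variety whose second Chern character is non-negative and whose rank is large compared with the square of their degree.

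\'Alvarez, Mu\~noz Porras and Plaza ([{\bf AMP}]) constructed the infinite Grassmannian over any field, with a view to characterizing Jacobians and Prym varieties. Their determinant bundle is the determinant of a tautological perfect complex. Along the orbit which Krichever's construction attaches to a pointed curve, this complex computes the cohomology of the line bundles on the curve. In large degree it is the Picard bundle, whose dual has Chern character $r+\theta$ ([{\bf Mt}]) and is stable ([{\bf Ke}], [{\bf EL}]). The soliton characterizations of complex Jacobians ([{\bf Sh}], [{\bf Kr}]) keep only the determinant and impose an equation on its section. Here we keep the bundle and impose no equation.

The main result is Theorem \ref{main}. Let $A$ be an abelian variety of dimension $g\ge2$ in any characteristic, let $H$ be a very ample divisor and put $d=H^g$. {\it If $E$ is a slope semistable reflexive sheaf of rank $r$ and degree $\delta>0$ such that
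$$\ch_2(E)\cdot H^{g-2}\ge0\qquad\text{and}\qquad r>2(gd)^{2g}\,\delta^2,$$
then $E$ is the Fourier--Mukai transform of a sheaf on a curve of the dual abelian variety.} The exponent of $\delta$ is optimal. Conversely, in the same range the Picard bundles of every integral curve are stable (Theorem \ref{stable}).

It follows that, for any fixed $r$ greater than an explicit $r_0(g)$, {\it an indecomposable principally polarized abelian variety is a Jacobian if and only if it carries a semistable sheaf of rank $r$ with $c_1=\theta$ and $c_2\cdot\theta^{g-2}\le g!/2$} (Theorem \ref{schottky}). The curve is recovered over the field, or the base scheme, over which the bundle is defined (Corollary \ref{base}). Replacing $\theta$ by $m\theta$ gives the corresponding criterion of Prym--Tyurin type (Theorem \ref{classes}). Over $\mathbb C$ we also obtain a classification of the Hermitian Yang--Mills connections of small energy, with a threshold independent of the rank (Corollary \ref{energy}).

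The criterion of Matsusaka and Ran ([{\bf Ma}], [{\bf R}], [{\bf C}]) assumes that a curve is given. Mukai ([{\bf Mu}]) described the deformations of the Picard sheaves of a given curve. The closest earlier result is due to L\'opez Mart\'{\i}n, Mistretta and S\'anchez G\'omez ([{\bf LMS}]). They characterize Jacobians by a sheaf which has all the Chern classes of a Picard bundle and whose Fourier--Mukai transform is assumed to be concentrated in one degree. The criteria of [{\bf PP}], [{\bf HJ}] and [{\bf MP}] also start from a vanishing hypothesis. In our theorem the vanishing, the higher Chern classes and the curve are all part of the conclusion. For $g=2$, statements of this type belong to Yoshioka's work on preservation of stability ([{\bf Y}]).

The proof uses convolution with a line bundle of Euler characteristic zero on an auxiliary curve $C\subset A$. The transform of such a line bundle is supported on a theta divisor (compare [{\bf BP}]), so $g+1$ general convolutions annihilate every sheaf (\S3). On the other hand, the inequalities of Bogomolov and Langer (\S2) show that when the rank is large these convolutions stay very close to being semistable. The last non-zero one is then a homogeneous bundle, and its characters sweep out the required curve (\S4). The classification is completed in \S5 and applied in \S6.

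The hypothesis on the rank is essential to the method. In rank one the analogous question is Debarre's conjecture on minimal classes ([{\bf D}]) in codimension two, which is not proved here.

\section{Semistable sheaves on abelian varieties}

Unless otherwise stated, $k$ is an algebraically closed field of any characteristic, $A$ is an abelian variety over $k$ of dimension $g\ge2$, $H$ is a very ample divisor and $d=H^g$. Chern classes are taken modulo numerical equivalence. For a coherent sheaf $F$ we put
$$\deg F=c_1(F)\cdot H^{g-1}\in\mathbb Z,\qquad \kappa(F)=\ch_2(F)\cdot H^{g-2}\in\tfrac12\mathbb Z .$$
Semistable means torsion free and slope semistable with respect to $H$. The {\it slopes} of a torsion free sheaf are those of its Harder--Narasimhan factors. Points of $\Ah=\Pic^0(A)$ are identified with line bundles, and a {\it homogeneous bundle} is an iterated extension of such line bundles.

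A sheaf is {\it strongly semistable} if all its Frobenius pull-backs are semistable; in characteristic zero this just means semistable. We shall use the following two known theorems.

\begin{thm}[Bogomolov, Langer; {[{\bf L1}], Theorems 2.7, 3.1, 3.2}]\label{langer}
Let $Y$ be a smooth projective variety of dimension $n$ with a very ample divisor $H$.
\begin{enumerate}
\item In positive characteristic, every torsion free sheaf on $Y$ has an iterated Frobenius pull-back whose Harder--Narasimhan factors are strongly semistable.
\item Let $n\ge2$, let $F$ be strongly semistable of rank $\rho$, and put $\Delta=(c_1(F)^2-2\rho\ch_2(F))\cdot H^{n-2}$. Then $\Delta\ge0$. The ranks $\rho_i$ and slopes $\mu_i$ of the Harder--Narasimhan factors of the restriction of $F$ to a general member of $|H|$ satisfy
$$\sum_{i<j}\rho_i\rho_j(\mu_i-\mu_j)^2\le H^n\cdot\Delta .$$
\end{enumerate}
\end{thm}

\begin{thm}\label{flat}
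Every semistable sheaf on $A$ is strongly semistable {\rm([{\bf MR}])}. A reflexive semistable sheaf $F$ on $A$ with $\deg F=\kappa(F)=0$ is a homogeneous bundle.
\end{thm}

For the second assertion, $F$ is locally free with vanishing Chern classes by [{\bf Si}], Theorem 2, and [{\bf L2}], Theorem 4.1; it is then homogeneous by [{\bf MN}].

\begin{lem}\label{bog}
If the slopes of a torsion free sheaf $F$ on $A$ lie in $[0,s]$, then $\kappa(F)\le s\deg F/2d$.
\end{lem}

\begin{proof}
For a Harder--Narasimhan factor $F_i$, the inequality $\Delta\ge0$ and the Hodge index theorem give
$$2\rk F_i\cdot\kappa(F_i)\le c_1(F_i)^2H^{g-2}\le(\deg F_i)^2/d .$$
Hence $\kappa(F_i)\le s\deg F_i/2d$, and we add these inequalities.
\end{proof}

We need to restrict to a curve whose degree does not depend on the rank.

\begin{prop}\label{restr}
Assume $k$ uncountable. Let $E$ be semistable of rank $r$ and degree $\delta>0$, with $\kappa(E)\ge0$ and $r>2^{g}\delta^2$. There is a smooth curve $C$, complete intersection of $g-1$ members of $|H|$, such that for general $a\in A$:
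\begin{enumerate}
\item $E|_{C+a}$ is a vector bundle whose slopes are less than $1$;
\item every subsheaf of $E|_{C+a}$ has degree at most $2^g\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a torsion free sheaf on a smooth complete intersection $Y$ of members of $|H|$. Put $w_0(F)=\sum\rho_i\mu_i^2$, summed over its Harder--Narasimhan factors. In characteristic zero let $w=w_0$. In characteristic $p$ let $w(F)=p^{-2e}w_0(\mathrm{Fr}^{e*}F)$ for $e\gg0$; this is well defined by Theorem \ref{langer}(1).

Among concave polygons with given end points, the integral of the square of the slope increases with the polygon. Therefore $w_0\le w$, and $w(F)\le\sum w(F_i)$ whenever $F$ has a filtration with torsion free quotients $F_i$.

Let $\dim Y\ge2$ and let $D$ be a very general hyperplane section. We claim that
\begin{equation}\label{double}
w(F|_D)\le 2w(F)-2d\,\kappa(F),
\end{equation}
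where $\kappa(F)=\ch_2(F)H^{\dim Y-2}$. After a Frobenius pull-back and passage to the factors, we may assume $F$ strongly semistable, of rank $\rho$. The left side of the inequality in Theorem \ref{langer}(2) is $\rho\,w_0(F|_D)-(\deg F)^2$. By the Hodge index theorem its right side is at most $(\deg F)^2-2d\rho\,\kappa(F)$. Applying this to all the Frobenius pull-backs of $F$ gives (\ref{double}).

Cutting $g-1$ times, we find $C$ such that $E$ is locally free along $C$ and $w_0(E|_C)\le2^{g-1}\delta^2/r<1$. This gives (1) for $a=0$. By the Cauchy--Schwarz inequality, every subsheaf of $E|_C$ has degree at most
$$\sum\rho_i|\mu_i|\le\bigl(r\,w_0(E|_C)\bigr)^{1/2}\le2^g\delta .$$
Both conditions are open in $a$, by the semicontinuity of the Harder--Narasimhan polygon.
\end{proof}

\section{Picard sheaves and convolution along a curve}

\subsection{Picard sheaves}
Let $\PP$ be the Poincar\'e bundle on $A\times\Ah$. We use the Fourier--Mukai transform in contravariant form (compare [{\bf Sc}]):
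$$\Psi(F)=\bigl(Rp_{\Ah*}(p_A^*F\otimes\PP^{-1})\bigr)^\vee ,$$
where $\vee$ is the derived dual. By [{\bf Mu}], $\Psi$ is an anti-equivalence from $D^b(A)$ to $D^b(\Ah)$. Its inverse is given by the same formula with the factors exchanged. It sends $\alpha\in\Ah$ to the skyscraper sheaf $k(\alpha)$, and it identifies homogeneous bundles with sheaves of finite length.

The derived fibre of $\Psi(F)$ at $\alpha$ is $R\Hom(\alpha,F)^*$. In particular, if $F$ is a sheaf then $\Psi(F)$ lies in degrees $\le0$.

\begin{defn}
The spectral set of a coherent sheaf $F$ on $A$ is the closed set
$$Z(F)=\{\alpha\in\Ah:\ \Hom(\alpha,F)\ne0\}=\operatorname{Supp}\HH^0(\Psi(F)).$$
We call $F$ a Picard sheaf if $\Psi(F)$ is a sheaf of pure dimension one.
\end{defn}

The spectral set of a non-zero homogeneous bundle is finite and non-empty.

Let $\Gamma\subset\Ah$ be an integral curve, with normalization $\nu:\tilde\Gamma\to\Ah$. Pull-back by $\nu$ defines a non-zero homomorphism $f_\Gamma:A\to\Pic^0(\tilde\Gamma)$. Let $\beta_\Gamma$ be the inverse image of the canonical polarization under $f_\Gamma$. It is the class of a non-zero effective divisor, so $\deg\beta_\Gamma>0$.

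If $L$ is a line bundle on $\tilde\Gamma$ of degree greater than $2g(\tilde\Gamma)-2$, then
$$P_L=\Psi^{-1}(\nu_*L)$$
is a vector bundle with fibres $H^0(\tilde\Gamma,L\otimes\nu^*\PP_a^{-1})^*$. It is the inverse image of the dual of the classical Picard bundle, so $\ch(P_L)=\chi(L)+\beta_\Gamma$ ([{\bf Mt}]). The sheaves $\nu_*L$ and the skyscraper sheaves generate the Grothendieck group of sheaves of dimension at most one. Hence, for such a sheaf $M$ with one-dimensional cycle $\sum m_j\Gamma_j$,
\begin{equation}\label{chern}
\ch(\Psi^{-1}(M))=\chi(M)+\sum m_j\beta_{\Gamma_j}.
\end{equation}

\subsection{Convolution}
Let $C\subset A$ be a smooth complete intersection of $g-1$ members of $|H|$. Its genus is $\gamma=1+(g-1)d/2$. It generates $A$, because it has positive intersection with every non-zero effective divisor. So the restriction map $\Ah\to\Pic^0(C)$ is finite.

For a line bundle $U$ of degree $\gamma-1$ on $C$, put
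$$D_U=\{\alpha\in\Ah:\ H^0(C,U\otimes\alpha)\ne0\}.$$
This is the inverse image of an ample divisor under a finite map, so it meets every closed curve in $\Ah$. A given point does not lie in $D_U$ for general $U$. Thus, if $Z\subset\Ah$ is closed and $U$ is general, $Z\cap D_U$ is empty when $Z$ is finite, and has dimension $\dim Z-1$ otherwise.

\begin{defn}
Let $\pi,q$ be the projections of $A\times C$ onto $A$ and $C$, and let $\sigma(a,x)=a+x$. For any line bundle $U$ on $C$ and $F\in D^b(A)$ we define
$$T_UF=R\pi_*(\sigma^*F\otimes q^*U).$$
If $F$ is a sheaf, the cohomology sheaves of $T_UF$ are denoted by $T^0_UF$ and $T^1_UF$.
\end{defn}

The map $(\sigma,q)$ is an automorphism of $A\times C$. Hence $\sigma$ is flat and $\sigma^*F$ is flat over $C$. So $T^0_U$ is left exact and $T^1_U$ is right exact. Moreover $T^0_U$ preserves reflexive sheaves ([{\bf H}], Corollary 1.7). For a reduced divisor $X=\sum x_i$ on $C$ there are exact sequences
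\begin{gather}
0\to T^0_{U(-X)}F\to T^0_UF\to\textstyle\bigoplus_i t_{x_i}^*F,\label{left}\\
\textstyle\bigoplus_i t_{x_i}^*F\to T^1_UF\to T^1_{U(X)}F\to0 .\label{right}
\end{gather}
By Serre vanishing and (\ref{right}), {\it $T^1_UF$ is always a quotient of a finite sum of translates of $F$}.

\begin{prop}\label{conv}
Let $U$ have degree $\gamma-1$ and let $F$ be a coherent sheaf.
\begin{enumerate}
\item $\rk T^0_UF-\rk T^1_UF=\deg F$.
\item $\deg T^0_UF-\deg T^1_UF=\lambda\,\kappa(F)$, for a constant $\lambda>0$.
\item $Z(T^0_UF)=Z(F)\cap D_U$.
\item There is a complex $N_U$ of two vector bundles on $\Ah$, in degrees $-1$ and $0$, whose support is $D_U$, and a functorial isomorphism $\Psi(T_UG)\simeq\Psi(G)\otimes^LN_U$ for $G\in D^b(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\chi(U)=0$, (1) is the Riemann--Roch theorem on $C$. For the same reason, the Grothendieck--Riemann--Roch theorem gives $c_1(T_UF)=\pi_*\sigma^*\ch_2(F)$. As $[C]=H^{g-1}$, the degree of this class is $\ch_2(F)\cdot([C]*[C])$, where $*$ is the Pontryagin product. Now $H^{g-1}*H^{g-1}$ is a positive multiple of $H^{g-2}$: see [{\bf BL}], \S16.5, or write $H$ in a symplectic basis of $\ell$-adic cohomology. This proves (2).

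For $\alpha\in\Ah$ we have $\pi^*\alpha^{-1}\simeq\sigma^*\alpha^{-1}\otimes q^*\alpha$. Using the coordinates $(\sigma,q)$ and the K\"unneth formula,
$$\Hom(\alpha,T^0_UF)=\Hom(\alpha,F)\otimes H^0(C,U\otimes\alpha),$$
which gives (3). The same computation with $\PP$ in place of $\alpha$ gives (4), with $N_U=\bigl(Rp_{\Ah*}(U\otimes\PP|_{C\times\Ah})\bigr)^\vee$.
\end{proof}

\begin{cor}\label{kill}
Let $U,U_1,\dots,U_n$ have degree $\gamma-1$, and let $F$ be a coherent sheaf on $A$.
\begin{enumerate}
\item If $D_{U_1}\cap\dots\cap D_{U_n}=\emptyset$, then $T^0_{U_n}\cdots T^0_{U_1}F=0$.
\item If $T_UF=0$, then $F$ is a homogeneous bundle.
\item Let $M$ be a sheaf of dimension at most one on $\Ah$, with no associated point in $D_U$. Then $T_U\Psi^{-1}(M)$ is a homogeneous bundle, placed in degree zero.
\end{enumerate}
\end{cor}

\begin{proof}
We use Proposition \ref{conv}(4) and the fact that the support of a derived tensor product is the intersection of the supports. In (1), the complex $T_{U_n}\cdots T_{U_1}F$ vanishes, and the sheaf in question is its cohomology in degree zero. In (2), the support of $\Psi(F)$ does not meet $D_U$ and is therefore finite. In (3), the differential of $M\otimes N_U$ is bijective at the associated points of $M$. Hence $M\otimes^LN_U$ is a sheaf of finite length.
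\end{proof}

\section{The spectral curve of a semistable sheaf}

Put $\eta=gd$. Since $d=g!\,h^0(H)\ge(g+1)!\ge2^g+2$, we have
$$2^g+\gamma+1\le\eta .$$
Throughout this section $k$ is uncountable, and $E$ is a reflexive semistable sheaf of rank $r$ and degree $\delta>0$ with
\begin{equation}\label{hyp}
\kappa(E)\ge0,\qquad r>2\eta^{2g}\delta^2 .
\end{equation}
We write $\mu=\delta/r$, so that $N\delta\mu<1/2$ for all $N\le\eta^{2g}$. We fix a curve $C$ as in Proposition \ref{restr}. The line bundles $U$, $U_j$ on $C$ have degree $\gamma-1$.

\begin{defn}
The defect of a coherent sheaf $F$ is
$$e(F)=\rk F-\mu^{-1}\deg F .$$
We say that $F$ is $N$-tight if it is a reflexive subsheaf of a direct sum of at most $N$ translates of $E$, and $e(F)\le N\delta$.
\end{defn}

The defect is additive in exact sequences. By semistability, it is non-negative on subsheaves of sums of translates of $E$. Consequently, a quotient of such a subsheaf $F$ has defect at most $e(F)$. The sheaf $E$ itself is $1$-tight.

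\begin{lem}\label{tight}
Let $F$ be $N$-tight, with $N\le\eta^{2g}$. Then the slopes of $F$ lie in $[0,\mu]$, and $\kappa(F)=0$. If $\deg F=0$, then $F$ is a homogeneous bundle.
\end{lem}

\begin{proof}
Let $S\supset F$ be the sum of translates in the definition. A quotient of $F$ has defect at most $N\delta$, hence degree at least $-N\delta\mu>-1$. Degrees are integers, so the slopes of $F$ lie in $[0,\mu]$.

Let $F'$ be the saturation of $F$ in $S$. Then
$$0\le\deg F'-\deg F=\mu\,(e(F)-e(F'))\le N\delta\mu<1 .$$
Thus $F$ and $F'$ agree in codimension one. As $F$ is reflexive, $F=F'$, and $Q=S/F$ is torsion free.

A subsheaf $Q'\subset Q$ has $e(Q')\ge-e(F)$, so that $\deg Q'\le\mu\rk Q'+\frac12$. If $\deg Q'\ge1$, this gives $\deg Q'\le2\mu\rk Q'$. So the slopes of $Q$ lie in $[\mu,2\mu]$.

Both $F$ and $Q$ have degree at most $N\delta$. By Lemma \ref{bog}, the numbers $\kappa(F)$ and $\kappa(Q)$ are at most $N\delta\mu/d<\frac12$, hence at most $0$. Their sum is $\kappa(S)\ge0$, so both vanish. The last assertion now follows from Theorem \ref{flat}.
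\end{proof}

\begin{lem}\label{step}
Let $F$ be $N$-tight, with $N\le\eta^{2g}$, and let $x_1,\dots,x_\gamma$ be distinct points of $C$. For every $U$, the sheaf $T^0_UF$ embeds in $\bigoplus t_{x_i}^*F$ and is $\eta N$-tight.
\end{lem}

\begin{proof}
Put $X=\sum x_i$ and $b=2^gN\delta$. For general $a$, let $B$ be the vector bundle $F|_{C+a}$, regarded as a bundle on $C$. By Proposition \ref{restr}, its slopes are less than $1$ and its subsheaves have degree at most $b$. Since $\deg B\ge0$, its quotients have degree at least $-b$. Thus the subsheaves of $B^\vee$ also have degree at most $b$.

As $U(-X)$ has degree $-1$, we have $H^0(B\otimes U(-X))=0$. The torsion free sheaf $T^0_{U(-X)}F$ therefore vanishes, and (\ref{left}) gives the embedding. It remains to bound the defect.

The line bundle $L=U(X)\otimes\omega_C^{-1}$ has degree $1$, and $H^1(B\otimes U(X))$ is dual to $\Hom(L,B^\vee)$. Let $B'\subset B^\vee$ be the sum of the images of all maps $L\to B^\vee$, and let $\rho$ be its rank. Then $B'$ contains $L^{\oplus\rho}$ with a quotient of length $\deg B'-\rho$. Hence
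$$\dim\Hom(L,B^\vee)\le\rho+(\deg B'-\rho)\le b .$$
So $T^1_{U(X)}F$ has rank at most $b$. Its degree is non-negative, since it is a quotient of a sum of translates of $F$. Its defect is therefore at most $b$.

The image of the first map in (\ref{right}) has defect at most $\gamma\,e(F)$, so $e(T^1_UF)\le b+\gamma N\delta$. Since $\kappa(F)=0$, parts (1) and (2) of Proposition \ref{conv} give
$$e(T^0_UF)=e(T^1_UF)+\deg F\le(2^g+\gamma+1)N\delta\le\eta N\delta .\qedhere$$
\end{proof}

\begin{prop}\label{exist}
Let $F$ be $\eta^g$-tight. Then $Z(F)$ is finite if and only if $\deg F=0$.
\end{prop}

\begin{proof}
If $\deg F=0$, then $F$ is homogeneous and $Z(F)$ is finite.

Suppose that $Z(F)$ is finite and $\deg F>0$. Choose $U_1,\dots,U_{g+1}$ general, so that
$$Z(F)\cap D_{U_1}=\emptyset,\qquad D_{U_1}\cap\dots\cap D_{U_{g+1}}=\emptyset .$$
Put $F_0=F$ and $F_j=T^0_{U_j}F_{j-1}$. By Proposition \ref{conv}(1), $\rk F_{j+1}\ge\deg F_j$. In particular $F_1\neq0$, while $F_{g+1}=0$ by Corollary \ref{kill}(1).

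Let $F_j$, with $1\le j\le g$, be the last non-zero term. It is $\eta^{2g}$-tight by Lemma \ref{step}, and $\deg F_j\le\rk F_{j+1}=0$. By Lemma \ref{tight} it is a non-zero homogeneous bundle, so $Z(F_j)\ne\emptyset$. But $Z(F_j)\subset Z(F)\cap D_{U_1}$ by Proposition \ref{conv}(3), a contradiction.
\end{proof}

\begin{thm}\label{curve}
The spectral set $Z(E)$ has dimension one.
\end{thm}

\begin{proof}
It is infinite by Proposition \ref{exist}. Suppose that its dimension is at least two. Applying at most $g-2$ general functors $T^0_U$ to $E$, we obtain an $\eta^{g-2}$-tight sheaf $F$ whose spectral set $Z$ has dimension exactly two.

Fix distinct points $x_1,\dots,x_\gamma\in C$, and put
$$S=\textstyle\bigoplus t_{x_i}^*F,\qquad m=\eta^{g-1}\delta+1 .$$
The sheaf $S$ is contained in a sum of at most $\eta^{g-1}$ translates of $E$. So all its subsheaves have degree less than $m$.

Choose $U_1,\dots,U_m$ and $U$ general, and write $D_j=D_{U_j}$. Then $Z\cap D_j$ has dimension one, $Z\cap D_j\cap D_U$ is finite, and
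\begin{equation}\label{disj}
Z\cap D_i\cap D_j\cap D_U=\emptyset\qquad(i\ne j).
\end{equation}
By Lemma \ref{step}, $T^0_{U_j}F$ is an $\eta^{g-1}$-tight subsheaf of $S$. Its spectral set is infinite, so its degree is positive.

Let $P_j\subset T^0_{U_j}F$ be the step of the Harder--Narasimhan filtration formed by the factors of positive slope. It is reflexive, and the quotient has degree zero. So $P_j$ is again $\eta^{g-1}$-tight and of positive degree. Thus $Z(P_j)$ is an infinite closed subset of $Z\cap D_j$, and we may choose
$$\alpha_j\in Z(P_j)\cap D_U=Z(T^0_UP_j).$$
The points $\alpha_1,\dots,\alpha_m$ are distinct by (\ref{disj}).

The sheaf $T^0_UP_j$ is $\eta^g$-tight with finite spectral set, so it has degree zero. Since $\kappa(P_j)=0$, the sheaf $T^1_UP_j$ also has degree zero. It is a quotient of a sum of translates of $P_j$, whose slopes are positive. Therefore $\rk T^1_UP_j=0$.

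Let $G=P_1+\dots+P_m\subset S$. Since $T^1_U$ is right exact, $\rk T^1_UG=0$. Hence
$$\rk T^0_UG=\deg G<m .$$
Non-zero maps $\alpha_j\to T^0_UP_j$ define a map $\phi:\bigoplus\alpha_j\to T^0_UG$. It is non-zero on each summand, and by the last inequality it has a non-zero kernel.

The image of $\phi$ lies in $T^0_US$, which is a subsheaf of a sum of translates of $E$. So the image is torsion free, of degree at most $\mu(m-1)<1$. It follows that $\ker\phi$ is a saturated subsheaf of degree zero of the polystable bundle $\bigoplus\alpha_j$. It is therefore a direct summand ([{\bf HL}], Corollary 1.6.11). As the $\alpha_j$ are distinct, $\ker\phi$ contains one of them, a contradiction.
\end{proof}

\section{Characterization of Picard sheaves}

\begin{thm}\label{main}
Let $E$ be a semistable sheaf on $A$ of rank $r$ and degree $\delta>0$, with
$$\ch_2(E)\cdot H^{g-2}\ge0\qquad\text{and}\qquad r>2(gd)^{2g}\delta^2 .$$
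Then $E^{\vee\vee}$ is a Picard sheaf. If $\sum m_j\Gamma_j$ is the cycle of $\Psi(E^{\vee\vee})$, then
$$\ch(E^{\vee\vee})=r+\sum m_j\beta_{\Gamma_j}.$$
\end{thm}

\begin{proof}
The reflexive hull $E^{\vee\vee}$ is semistable and $\kappa(E^{\vee\vee})\ge\kappa(E)$, so we may assume $E$ reflexive. The hypotheses and the property of being a Picard sheaf are invariant under extension of the base field. So we may assume $k$ uncountable and use \S4. In particular $\kappa(E)=0$.

Let $K=\Psi(E)$ and $M=\HH^0(K)$. By Theorem \ref{curve}, $M$ has dimension one. The complex $P=\Psi^{-1}(M)$ has derived fibres $R\Gamma(M\otimes\PP_a^{-1})^*$. So it is locally a complex of two vector bundles in degrees $-1$ and $0$. The truncation $K\to M$ gives a triangle
$$P\to E\to W\to P[1]$$
with $\Psi(W)=\tau_{\le-1}K$. Taking derived fibres of $\Psi(W)$, we get
\begin{equation}\label{low}
H^i(A,W\otimes\alpha^{-1})=0\qquad\text{for all }i\le0,\ \alpha\in\Ah .
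\end{equation}
We have to prove that $W=0$. Its cohomology sheaves $W^i$ vanish unless $-2\le i\le0$.

Choose $U$ such that $D_U$ contains no associated point of $M$. Then $V=T^0_UE$ has finite spectral set. By Proposition \ref{exist} and Lemma \ref{tight} it is a homogeneous bundle. So is $T_UP$, by Corollary \ref{kill}(3). The map $T_UP\to T_UE$ thus factors through $V$, and applying $\Psi$ gives
$$K\otimes^LN_U\longrightarrow\Psi(V)\longrightarrow M\otimes^LN_U .$$
The first arrow is bijective on $\HH^0$, because $\Psi(T^1_UE[-1])$ lies in degrees $\le-1$. The composite is bijective on $\HH^0$, by the right exactness of the tensor product. The last two terms are sheaves, so the second arrow is an isomorphism. Hence $T_UP\simeq V$ and
$$T_UW\simeq T^1_UE[-1].$$

From the exact sequences
$$0\to T^1_UW^{i-1}\to\HH^i(T_UW)\to T^0_UW^i\to0$$
we deduce that $T_UW^{-2}=T_UW^{-1}=0$ and $T^0_UW^0=0$. By Corollary \ref{kill}(2), $W^{-2}$ and $W^{-1}$ are homogeneous bundles. If one of them were non-zero, the lowest non-zero one would receive a non-zero map from some $\alpha$, contradicting (\ref{low}). So $P$ is a sheaf and we have an exact sequence
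$$0\to P\to E\to W^0\to0 .$$

By Proposition \ref{conv}(1), $\deg W^0\le\rk T^0_UW^0=0$. As $E$ is semistable of positive slope, $W^0$ is supported in codimension at least two. By (\ref{chern}), $\kappa(W^0)=\kappa(E)-\kappa(P)=0$, so the codimension is at least three.

Suppose $W^0\ne0$, and let $y$ be a generic point of its support. The module $E_y$ has depth at least two and $W^0_y$ has finite length, so $P_y$ has depth one. But $P_y$ has projective dimension at most one over a regular local ring of dimension at least three. This contradicts the Auslander--Buchsbaum formula.

Thus $\Psi(E)=M$. This sheaf is pure, because $\Hom(k(\alpha),M)=\Hom(E,\alpha)=0$ for all $\alpha$. The formula for the Chern character is (\ref{chern}).
\end{proof}

\begin{rem}
The exponent of $\delta$ cannot be lowered, for any $g$. On a principally polarized abelian surface, $\Psi^{-1}(\OO(n\Theta))$ is a semihomogeneous bundle of rank $n^2$, with $c_1=n\theta$ and $\ch_2=1$. Pull it back to the product of the surface with a fixed abelian variety. The result is semistable, has degree proportional to $n$, and has $\kappa>0$. So it is not a Picard sheaf.
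\end{rem}

The theorem also yields its own converse. For the Abel--Jacobi curve and the theta polarization, the following result is due to Kempf, Ein and Lazarsfeld ([{\bf Ke}], [{\bf EL}]), who need no further bound on the degree.

\begin{thm}\label{stable}
Let $\Gamma\subset\Ah$ be an integral curve and put $\delta=\deg\beta_\Gamma$. Let $L$ be a line bundle on $\tilde\Gamma$ of degree greater than $2g(\tilde\Gamma)-2$, with $r=\chi(L)>2(gd)^{2g}\delta^2$. Then $P_L$ is stable.
\end{thm}

\begin{proof}
Otherwise there is an exact sequence $0\to F\to P_L\to Q\to0$ in which $Q$ is semistable, $0<\rk Q<r$, the slope of $Q$ is at most $\delta/r$, and all slopes of $F$ are at least that of $Q$. In particular $\deg Q<\delta$.

Evaluation at $z\in\tilde\Gamma$ defines a map from the line bundle $\nu(z)$ to $P_L$. Any infinite set of these maps generates $P_L$. So all but finitely many of them are non-zero in $Q$, and $\Gamma\subset Z(Q^{\vee\vee})$.

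Moreover, $Q$ contains a direct sum of $\rk Q$ line bundles of $\Ah$, so $\deg Q\ge0$. If $\deg Q=0$, this sum would be $Q^{\vee\vee}$, whose spectral set is infinite. Hence $\deg Q>0$, and
$$\rk Q\ge(r/\delta)\deg Q>2(gd)^{2g}(\deg Q)^2 .$$

Take any curve $C$ as in \S3 and a general $U$. The sheaf $T^0_UF$ is contained in the homogeneous bundle $T_UP_L$, so its degree is at most $0$. The sheaf $T^1_UF$ has non-negative degree, since the slopes of $F$ are positive. By Proposition \ref{conv}(2), $\kappa(F)\le0$. Therefore $\kappa(Q)\ge0$.

Now Theorem \ref{main} applies to $Q$, and $\Gamma$ is one of the curves $\Gamma_j$. Then $\deg Q\ge\deg\beta_\Gamma=\delta$, a contradiction.
\end{proof}

\begin{cor}\label{energy}
Let $k=\mathbb C$, and give $A$ the flat K\"ahler metric of class $H$. There is $\varepsilon>0$, depending only on $g$ and $d$, with the following property. If a holomorphic bundle of any rank has a Hermitian Yang--Mills connection whose curvature $R$ satisfies $\|R\|^2_{L^2}<\varepsilon$, then the connection is flat, or the bundle or its dual is a Picard sheaf.
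\end{cor}

\begin{proof}
We use the Hilbert--Schmidt norm on endomorphisms. The bundle is polystable, and after dualizing we may assume that its degree $\delta$ is non-negative. The Hermitian Yang--Mills equation and the Chern--Weil formula give
$$\|\Lambda R\|^2=a\,\delta^2/r,\qquad\|R\|^2=\|\Lambda R\|^2-b\,\kappa ,$$
with $a,b>0$ depending only on $g$ and $d$. Also $\|\Lambda R\|^2\le g\|R\|^2$. For small $\varepsilon$ we get $r>2(gd)^{2g}\delta^2$ and $\kappa>-\frac12$, hence $\kappa\ge0$. If $\delta=0$, then $R=0$. Otherwise Theorem \ref{main} applies.
\end{proof}

\section{Characterization of Jacobians}

\begin{thm}\label{classes}
Let $\beta$ be a divisor class on $A$ of degree $\delta>0$. The following conditions are equivalent:
\begin{enumerate}
\item $\beta$ is the inverse image of the canonical polarization under a homomorphism from $A$ to a product of Jacobians.
\item For infinitely many $r$ there is a semistable vector bundle with Chern character $r+\beta$.
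\item There is a semistable sheaf of rank greater than $2(gd)^{2g}\delta^2$ with $c_1=\beta$ and $\ch_2\cdot H^{g-2}\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
A non-zero homomorphism $f$ from $A$ to the Jacobian of a smooth curve $Y$ is the pull-back by a non-constant morphism $Y\to\Ah$. If this morphism has degree $n$ onto its image $\Gamma$, then $f$ pulls the canonical polarization back to $n\beta_\Gamma$. So (1) means that $\beta=\sum\beta_{\Gamma_j}$, with repetitions allowed.

Assume this, and take line bundles $L_j$ with $\chi(L_j)=n\deg\beta_{\Gamma_j}$, for $n\gg0$. By Theorem \ref{stable}, the bundles $P_{L_j}$ are stable of slope $1/n$. Their direct sum gives (2). Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{main}.
\end{proof}

If $\theta$ is a principal polarization, Prym varieties satisfy (1) with $\beta=2\theta$, and Prym--Tyurin varieties of exponent $m$ satisfy it with $\beta=m\theta$.

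We now take $\beta=\theta$. Recall that $(A,\theta)$ is indecomposable exactly when its theta divisor $\Theta$ is integral. The divisor $H=3\Theta$ is very ample, and we put
$$r_0(g)=2\,(3^g g\cdot g!)^{2g}\,(3^{g-1}g!)^2 .$$

\begin{thm}\label{schottky}
Let $(A,\theta)$ be an indecomposable principally polarized abelian variety of dimension $g\ge2$ over an algebraically closed field, and let $r>r_0(g)$. The following conditions are equivalent:
\begin{enumerate}
\item $(A,\theta)$ is the Jacobian of a smooth curve.
\item There is a $\theta$-semistable sheaf $E$ of rank $r$ with
$$c_1(E)=\theta\qquad\text{and}\qquad c_2(E)\cdot\theta^{g-2}\le g!/2 .$$
\end{enumerate}
For every $E$ as in {\rm(2)}, $\Psi(E^{\vee\vee})$ is a line bundle on a smooth curve $\Gamma\subset\Ah$, and $f_\Gamma:A\to\Pic^0(\Gamma)$ is an isomorphism of polarized varieties.
\end{thm}

\begin{proof}
On a Jacobian, take an Abel--Jacobi curve in $\Ah$ and a line bundle $L$ on it of degree $r+g-1$. The bundle $P_L$ has Chern character $r+\theta$, and it is stable by Theorem \ref{stable}. So (1) implies (2).

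The inequality in (2) says that $\ch_2(E)\cdot\theta^{g-2}\ge0$. By Theorem \ref{main}, $M=\Psi(E^{\vee\vee})$ is a sheaf of pure dimension one, and $\theta=\sum m_j\beta_{\Gamma_j}$. Each $\beta_{\Gamma_j}$ is the class of a non-zero effective divisor. Every effective divisor of class $\theta$ is a translate of $\Theta$, hence integral. So there is only one curve $\Gamma$, and its multiplicity is one.

The homomorphism $f_\Gamma$ now pulls a principal polarization back to a principal polarization. It therefore identifies $(A,\theta)$ with a direct factor of the Jacobian of $\tilde\Gamma$. Jacobians of smooth curves are indecomposable, so $f_\Gamma$ is an isomorphism. Then $\nu$ is an Abel--Jacobi embedding, and $\Gamma$ is smooth. Finally, $M$ is pure of multiplicity one along $\Gamma$, so it is a line bundle on $\Gamma$.
\end{proof}

The curve is obtained from the bundle without any choice. It can therefore be constructed over a field which is not closed, and in families.

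\begin{cor}\label{base}
Let $S$ be a noetherian scheme, and let $\mathcal A\to S$ be a principally polarized abelian scheme of relative dimension $g\ge2$ with indecomposable geometric fibres. Let $\mathcal E$ be a vector bundle on $\mathcal A$ of rank $r>r_0(g)$ which satisfies condition {\rm(2)} of Theorem \ref{schottky} on every geometric fibre. Then $\mathcal A$ is isomorphic over $S$, with its polarization, to the Jacobian of a smooth proper curve over $S$.
\end{cor}

\begin{proof}
The relative transform $\mathcal M=\Psi(\mathcal E)$ is a perfect complex whose formation commutes with base change. Its restrictions to the geometric fibres are sheaves. Hence it is a sheaf, flat over $S$.

By Theorem \ref{schottky} and Nakayama's lemma, $\mathcal M$ is locally generated by one element. So it is a line bundle on a closed subscheme $\mathcal C$ of the dual abelian scheme. This subscheme is flat over $S$, and its geometric fibres are the smooth curves $\Gamma$.

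The Poincar\'e bundle defines a homomorphism $\mathcal A\to\Pic^0_{\mathcal C/S}$. It is an isomorphism on the geometric fibres, hence an isomorphism. The two polarizations agree on the geometric fibres, and therefore agree by the rigidity of homomorphisms of abelian schemes.
\end{proof}

\begin{rem}
No attempt has been made to optimize $r_0(g)$. The ideal sheaf of a subvariety of class $\theta^2/2$, twisted by $\Theta$, satisfies condition (2) of Theorem \ref{schottky} with $r=1$. Thus the validity of the implication $(2)\Rightarrow(1)$ in all ranks would settle Debarre's conjecture in codimension two. Our argument needs the large rank in Lemma \ref{tight}, and gives no information on that case.
\end{rem}

\end{document}
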